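# A one-letter induction for Reading's bijection between permutations and noncrossing arc diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that the noncrossing arc diagrams on $n$ points are in bijection with the permutations of $\{1,\dots,n\}$, and that they encode canonical join representations in the weak order. We give a short proof by an induction that deletes a single point: the first letter of the permutation is the lowest point that is not the bottom of an arc and has no arc passing to its left. The same induction gives injectivity, surjectivity, and the fact that pairwise compatible arcs can be drawn simultaneously.

## 1. Introduction

### The theorem

Place the points $1,\dots,n$ on the vertical axis, with $v$ at $(0,v)$. A *curve* with *bottom* $a$ and *top* $b>a$ moves monotonically upward from the point $a$ to the point $b$ and avoids the other points. Thus it has the form $\{(f(t),t):a\le t\le b\}$ with $f$ continuous.

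A *noncrossing arc diagram* is a set of curves such that no two meet except at endpoints, no two have the same top, and no two have the same bottom. Curves and diagrams are taken up to combinatorial equivalence: we record only the endpoints of each curve and the side on which it passes each intermediate point.

This record is the sign vector $v\mapsto \operatorname{sgn} f(v)$. Accordingly, for any finite set $V$ of integers, called *points*, write $[a,b]=\{v\in V:a\le v\le b\}$. An *arc* on $V$, with bottom $a\in V$ and top $b\in V$, where $a<b$, is a function
$$\alpha:[a,b]\to\{-1,0,+1\}\quad\text{that vanishes exactly at $a$ and $b$.}$$
The value $-1$ at $v$ means that the arc passes to the left of $v$.

Let $x=x_1\cdots x_n$ be a permutation of $V$, written as a word. To each *descent* $x_i>x_{i+1}$ associate the arc with top $x_i$ and bottom $x_{i+1}$ whose value at an interior point $v$ is $+1$ if $v$ comes before the descent in $x$, and $-1$ if $v$ comes after it. Let $\delta(x)$ be the set of these arcs.

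On $V=\{1,\dots,n\}$, each arc $\alpha$ comes from a unique permutation $j(\alpha)$ with exactly one descent. These permutations are the join-irreducible elements of the weak order on $S_n$. The lattice terminology is recalled in Section 4.

**Theorem 1** (Reading [8, Theorems 2.4 and 3.1, Proposition 3.2]). *For a set $D$ of arcs on $\{1,\dots,n\}$, the following are equivalent.*

- (a) *$D$ is the set of arcs of a noncrossing arc diagram.*
- (b) *Every two arcs of $D$ occur together in some noncrossing arc diagram.*
- (c) *$D=\delta(x)$ for some $x\in S_n$.*
- (d) *$\{j(\alpha):\alpha\in D\}$ is the canonical join representation of some $x\in S_n$.*

*The permutation $x$ is unique, and it is the same in (c) and (d).*

In particular, the map sending a permutation to the arcs of its canonical joinands is a bijection from $S_n$ to the noncrossing arc diagrams on $n$ points. This is the main theorem of [8]. It follows that there are $n!$ diagrams, and that the Eulerian numbers count them by number of arcs. The equivalence with (b) says that the canonical join complex of $S_n$ is flag.

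### Previous proofs

The difficulty is to produce a permutation from a set of arcs.

Reading [8] groups the arcs into connected components and defines a relation "is left of" on the components. He proves that this relation is acyclic, first by following two components along their length to exclude 2-cycles, and then by shortening longer cycles through a case analysis. He removes left components one at a time and checks that no unwanted descents arise. Injectivity comes from canonical join representations. Recent accounts, such as those of Barkley [1] and Barnard, Reading and Tharp [3], quote the result from [8].

There are also routes through more general theories.

- Barnard [2] proved that the canonical join complex of every finite semidistributive lattice is flag. Together with semidistributivity of the weak order and the description of its canonical joinands, this reduces the problem to the case of two arcs.
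- Pilaud [7, Proposition 29] extended the bijection to acyclic reorientations of skeletal digraphs, building on the lattice theory of these reorientations.
- Philippe and Pilaud [6] extended it to $s$-trees and the $s$-weak order.
- Berggren and Chenevière [4] announced an extension to all framing lattices, with a two-stage reconstruction algorithm and a sketch of proof.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It deletes one point at a time, where Reading deletes a whole component. Finding a removable component requires his acyclicity argument. A removable point, by contrast, is just the least element of an obviously nonempty set.

The resulting proof of the bijection uses no components, no acyclicity argument, no lattice theory and no cited result. Its only step beyond bookkeeping is a comparison of two arcs at two points.

Choosing the lowest point visible from the left is in the spirit of the argument of Guibas and Yao [9] for translating disjoint convex sets. Sections 3 and 4 translate the result into pictures and into lattice language. They follow Reading's ideas, and are proved in full so that nothing from [8] is assumed.

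## 2. The induction

Call a set $D$ of arcs on $V$ *compatible* if any two distinct arcs $\alpha,\beta\in D$ have different tops and different bottoms, and satisfy
$$\alpha\le\beta\quad\text{or}\quad\beta\le\alpha\qquad\text{pointwise on their common domain.}$$
This is Reading's pairwise criterion [8, Section 1], written with signs.

An arc *blocks* its bottom and the points where its value is $-1$. A point is *free* in $D$ if no arc of $D$ blocks it. An arc blocks only points below its top, so the highest point of $V$ is always free.

We need two observations.

**(A)** *The first letter of $x$ is the lowest free point of $\delta(x)$.*

Indeed, the arc of a descent $x_i>x_{i+1}$ blocks exactly those points of $[x_{i+1},x_i]$ that come after $x_i$ in $x$. So $x_1$ is free. If $v<x_1$, let $x_{i+1}$ be the first letter that is at most $v$. Then $x_i>v\ge x_{i+1}$ and $v$ comes after $x_i$, so $v$ is blocked.

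**(B)** *If $y$ is a permutation of $V\setminus\{p\}$, then $\delta(py)$ is obtained from $\delta(y)$ in two steps:*

1. *Extend each arc with bottom below $p$ and top above $p$ by the value $+1$ at $p$.*
2. *If $y$ begins with a letter $a<p$, add the arc from $a$ to $p$ whose interior values are all $-1$.*

This is immediate from the definition of $\delta$.

**Proposition 2.** *Every compatible set $D$ of arcs on $V$ equals $\delta(x)$ for exactly one permutation $x$ of $V$.*

*Proof.* We use induction on $|V|$, the case $V=\varnothing$ being trivial.

Let $p$ be the lowest free point of $D$. Discard the arc with top $p$, if there is one, and restrict the other arcs to $V\setminus\{p\}$. Since $p$ is not the bottom of an arc, this gives a compatible set $D'$ of arcs on $V\setminus\{p\}$. By induction, $D'=\delta(y)$ for a unique $y$.

By (A) and (B), the only possible solution of $\delta(x)=D$ is $x=py$. We check that it is a solution. Since $p$ is free, every arc of $D$ having $p$ as an interior point has value $+1$ there. So step 1 of (B) restores the arcs that we kept. It remains to examine step 2.

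Suppose first that no arc was discarded. Then every point below $p$ is still blocked in $D'$. By (A), $y$ does not begin with such a point, so step 2 adds nothing, as required.

Now suppose that an arc $\alpha$ from $a$ to $p$ was discarded. Let $q$ be the highest point with $a\le q<p$ and $\alpha(q)\ge0$. It exists because $\alpha(a)=0$.

*Claim: no arc $\beta\neq\alpha$ of $D$ blocks $q$.* Suppose that $\beta$ does. Then $\beta(q)\le 0\le\alpha(q)$, and $q$ is not the bottom of both arcs, so
$$\beta(q)<\alpha(q).$$
The top $r$ of $\beta$ satisfies $r>q$ and $r\ne p$.

- If $r<p$, then $\beta(r)=0>\alpha(r)$, by the choice of $q$.
- If $r>p$, then $\beta(p)=1>\alpha(p)$, because $p$ is free.

Either case contradicts compatibility, which proves the claim.

Since $q<p$, some arc blocks $q$, and by the claim it is $\alpha$. As $\alpha(q)\ge0$, this forces $q=a$. Hence all interior values of $\alpha$ are $-1$, and the claim says that $a$ is free in $D'$. The points below $a$ are blocked in $D$, but not by $\alpha$, so they remain blocked in $D'$. By (A), $y$ begins with $a$. Step 2 therefore adds exactly $\alpha$. ∎

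The proof gives the inverse of $\delta$: *repeatedly write down the lowest free point, and erase it together with the arc, if any, of which it is the top.*

**Example.** On $\{1,\dots,8\}$, take the following arcs.

| top | bottom | values from bottom to top | blocked points |
|---|---|---|---|
| 7 | 3 | $0,+,-,+,0$ | 3, 5 |
| 3 | 1 | $0,-,0$ | 1, 2 |
| 5 | 2 | $0,+,+,0$ | 2 |

The free points are $4,6,7,8$. We write $4,6,7$, which frees $3$ and $5$. Writing $3$ frees $1$. We then write $1,5$, which frees $2$, and finish with $2,8$. The permutation is $46731528$.

## 3. Pictures: the equivalence of (a), (b) and (c)

The implication (a) ⇒ (b) is trivial.

**(b) ⇒ (c), with uniqueness.** Let $f$ and $g$ describe two curves of a noncrossing arc diagram, and let $I$ be the real interval of heights that they share. Neither curve has an endpoint at a height interior to $I$, so $f-g$ has no zero in the interior of $I$. By continuity, $f\le g$ throughout $I$ or $g\le f$ throughout $I$. The same inequality then holds for their signs. Hence a set satisfying (b) is compatible, and Proposition 2 applies.

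**(c) ⇒ (a).** Plot the points $(i,x_i)$. For each descent $x_i>x_{i+1}$, draw the straight segment from $(i,x_i)$ to $(i+1,x_{i+1})$. These segments have distinct tops and distinct bottoms. Apart from their endpoints, they lie in disjoint open vertical strips. Each segment has the earlier letters on its left and the later letters on its right.

Choose a continuous $h:\mathbb R\to\mathbb R$ with $h(x_i)=i$ for all $i$. The homeomorphism $(s,t)\mapsto(s-h(t),t)$ moves each plotted point to the vertical axis. It preserves heights and the left-to-right order at each height. It therefore turns the segments into a noncrossing arc diagram whose set of arcs is $\delta(x)$. ∎

This completes the proof that $\delta$ is a bijection from $S_n$ to the noncrossing arc diagrams.

## 4. Canonical joins: the equivalence of (c) and (d)

Let $\operatorname{inv}(x)$ be the set of pairs $(u,v)$ such that $u>v$ and $u$ precedes $v$ in $x$. The *weak order* on $S_n$ is containment of inversion sets. We use two textbook facts [5, Chapter 3], which are also taken as known in [8]:

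- The weak order is a lattice.
- The elements covered by $x$ are obtained by swapping the two letters of a descent. This removes just that pair from $\operatorname{inv}(x)$.

Write $J\ll T$ if every element of $J$ is less than or equal to some element of $T$. A set $J$ is the *canonical join representation* of $x$ if $\bigvee J=x$, no proper subset of $J$ has join $x$, and $J\ll T$ whenever $\bigvee T=x$. Such a set is an antichain, and it is unique because $\ll$ is antisymmetric on antichains.

For an arc $\alpha$ from $a$ to $b$, the permutation $j(\alpha)$ lists four groups of points, each in increasing order: the points below $a$, the points of $[a,b]$ not blocked by $\alpha$, the points blocked by $\alpha$, and the points above $b$. Its only descent is $b>a$, and $\delta(j(\alpha))=\{\alpha\}$. Every permutation with exactly one descent has this form, so $j$ is a bijection from arcs to join-irreducible elements. Moreover,
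$$\operatorname{inv}(j(\alpha))=\{(u,v): a\le v<u\le b,\ \alpha\text{ blocks $v$ but not $u$}\}.\tag{1}$$

Fix $x\in S_n$ and put $J=\{j(\alpha):\alpha\in\delta(x)\}$. To finish the proof of Theorem 1, it suffices to show that $J$ is the canonical join representation of $x$.

Let $\alpha\in\delta(x)$ have bottom $a$ and top $b$. For every $z\le x$,
$$j(\alpha)\le z\iff (b,a)\in\operatorname{inv}(z).\tag{2}$$
The forward implication is clear. For the converse, take $(u,v)$ as in (1). Either $u=b$, or $u<b$ and $u$ precedes $b$ in $x$, hence also in $z$. Likewise, either $v=a$ or $a$ precedes $v$ in $z$. So if $b$ precedes $a$ in $z$, then $u$ precedes $v$ in $z$. This proves (2).

Taking $z=x$ shows that $x$ is an upper bound for $J$. For any set $T$ with upper bound $x$,
$$
\begin{aligned}
\bigvee T=x
&\iff \text{no element covered by $x$ is an upper bound for $T$}\\
&\iff \text{every descent pair of $x$ is an inversion of some $z\in T$}\\
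&\iff J\ll T,
\end{aligned}
$$
where the last step is (2). Thus $\bigvee J=x$, and $J\ll T$ for every $T$ with join $x$.

Finally, let $\alpha$ be the arc of the descent $x_i>x_{i+1}$. By (1), every inversion $(u,v)$ of $j(\alpha)$ has $u\in\{x_1,\dots,x_i\}$ and $v\in\{x_{i+1},\dots,x_n\}$. The only descent pair of $x$ of this kind is $(x_i,x_{i+1})$. So each element of $J$ accounts for just its own descent, and by the equivalences above no proper subset of $J$ has join $x$. ∎

## References

1. G. T. Barkley, *Extended weak order for the affine symmetric group*, arXiv:2502.05875.
2. E. Barnard, *The canonical join complex*, Electron. J. Combin. **26** (2019), no. 1, Paper 1.24.
3. E. Barnard, N. Reading and A. M. Tharp, *Noncrossing arc diagrams of type B*, arXiv:2504.14393.
4. J. Berggren and C. Chenevière, *Extended abstract: Canonical join complex and cubical coordinates for all framing lattices*, arXiv:2605.15319.
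5. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics **231**, Springer, 2005.
6. E. Philippe and V. Pilaud, *Geometric realizations of the $s$-weak order and its lattice quotients*, arXiv:2405.02092.
7. V. Pilaud, *Acyclic reorientation lattices and their lattice quotients*, arXiv:2111.12387.
8. N. Reading, *Noncrossing arc diagrams and canonical join representations*, SIAM J. Discrete Math. **29** (2015), 736–750; arXiv:1405.6904.
9. L. J. Guibas and F. F. Yao, *On translating a set of rectangles*, Proc. 12th Annual ACM Symposium on Theory of Computing (1980), 154–160.
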